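\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ta}{\theta}
\newcommand{\Ga}{\Gamma}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bm}{\mathbf m}
\newcommand{\TT}{\mathbb T}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator*{\Res}{Res}
\allowdisplaybreaks

\title{Elliptic Jackson Summations with Macdonald-Type Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlosser found a multivariable ${}_8\phi_7$ summation of type $A$ whose summand contains a determinant with independent parameters $t_1,\dots,t_n$, and he conjectured a companion of type $C$. We prove the conjecture and extend both summations to the elliptic level. Both arise as terminating cases of evaluations that need no termination condition. We also extend the type $A$ summation to arbitrarily many parameters and, for equal $t_i$, extend the type $C$ evaluation to a transformation between different dimensions. The proofs rest on an explicit inverse of an elliptic Dixon--Anderson operator and on an elliptic version of the Lassalle--Schlosser matrix inverse.
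\end{abstract}

\section{Introduction}

This paper is concerned with multivariable extensions of Jackson's very-well-poised ${}_8\phi_7$ summation in which a \emph{determinant} takes the place of the Weyl denominator. Our aim is to carry them over to \emph{elliptic} hypergeometric series \cite{FT}, \cite[Ch.~11]{GR} and integrals.

Such determinants appeared when Lassalle and Schlosser \cite{LS} inverted the Pieri formula for Macdonald polynomials. Schlosser \cite[Th.~4.1]{S} applied their matrix inverse to Milne's Jackson summation and obtained a summation of type $A$ with one free parameter $t_i$ for each row of the determinant. He also proposed a summation of type $C$ \cite[Conj.~4.5]{S}, supported by a heuristic derivation and by computer checks. His later survey \cite[Sec.~2.3]{S2} records three gaps: the type $C$ formula is unproved, neither formula has an elliptic extension, and no corresponding Bailey transformation is known. The obstacle named there for the elliptic case is that the determinants cannot be extended term by term.

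To our knowledge these gaps have remained. The elliptic matrix inversions of Rosengren and Schlosser \cite{RS} have factorized entries and do not include the inverse of \cite{LS}. Schlosser's recent paper \cite{S3} derives ${}_1\psi_1$ summations from limits of \cite[Th.~4.1]{S}. The closest elliptic work is Rains' theory of the interpolation kernel \cite{R2}. It contains the type $C$ operator that we invert in the case $t_1=\dots=t_n$. It also contains a determinant, met earlier by Filali \cite{F}, which is essentially ours in that case. That theory has a single parameter $t$. The method of finding elliptic beta integrals by inverting an integral operator is due to Spiridonov and Warnaar \cite{SW}, whose kernels are products.

We first change the basis in which the columns of the determinant are written, from powers to partial fractions. The entries then factor and have an evident elliptic analogue. With this determinant we prove the following results.
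\begin{itemize}
\item Nonterminating elliptic evaluations of types $A$ and $C$ with independent $t_1,\dots,t_n$ (Theorems~\ref{intA} and~\ref{intC}).
\item Elliptic extensions of both of Schlosser's summations (Theorem~\ref{box} and Corollary~\ref{simplex}). In particular his conjecture is true, once a misprint is corrected (Corollary~\ref{conj}).
\item A type $A$ summation with arbitrarily many parameters, which contains both Schlosser's theorem and the Milne--Rosengren Jackson summation (Theorem~\ref{mixed}).
\item For equal $t_i$, a type $C$ transformation between dimensions $n$ and $r$ (Theorem~\ref{trans}).
\end{itemize}
This closes the first two gaps. The third is only partly closed, since we have no transformation for distinct $t_i$ and none in type $A$.

Section~\ref{secpre} fixes notation and states the three known results that we use. Section~\ref{secmain} contains the evaluations and their terminating cases, and Section~\ref{secmore} the identities with more parameters. In Section~\ref{secbasic} we specialize to basic hypergeometric series. The two inversion formulas, on which all the rest depends, are proved in the Appendix.

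\section{Preliminaries on elliptic hypergeometric functions}\label{secpre}

\subsection{Theta and gamma functions}

Let $0<|p|,|q|<1$, let $\NN=\{0,1,\dots\}$, and let $\TT$ be the unit circle. We write $|\bk|=\sum k_i$ and $uq^{\bk}=(u_1q^{k_1},\dots,u_nq^{k_n})$, and $a/bc$ stands for $a/(bc)$. Put
\[
\ta(x)=\ta(x;p)=\prod_{j\ge0}(1-p^jx)(1-p^{j+1}/x),\qquad
\Ga(x)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/x}{1-p^iq^jx}.
\]
Then $\ta(px)=\ta(1/x)=-\ta(x)/x$, $\Ga(qx)=\ta(x)\Ga(x)$ and $\Ga(x)\Ga(pq/x)=1$. Moreover $\Ga(q)=(p;p)_\infty/(q;q)_\infty$, and $\ta(x)\sim(p;p)_\infty^2(1-x)$ as $x\to1$. Several arguments, or a sign $\pm$ in an exponent, indicate a product.

For $k\in\ZZ$ let $(a)_k=\Ga(aq^k)/\Ga(a)$ and $\sigma_k(a)=(-a)^kq^{k(k-1)/2}$. We have
\begin{equation}\label{rules}
(a)_{-k}=\frac{\sigma_k(q/a)}{(q/a)_k},\qquad
(pa)_k=\frac{(a)_k}{\sigma_k(a)},\qquad
(pa)_{-k}=\frac1{(q/a)_k},
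\end{equation}
and the first of these rules gives
\begin{equation}\label{pair}
\frac{\ta(zq^k)}{\ta(z)}\,\frac{(t/z)_{-k}}{(qz)_k(q/z)_{-k}}=\frac{(q/t)^k}{(qz/t)_k}.
\end{equation}
Identities between finite sums are stated for generic parameters. They remain meaningful at $p=0$, where $(a)_k$ is the usual $q$-shifted factorial.

Let $E(x;p)=x\ta'(x;p)/\ta(x;p)$ and
\[
Z(x;u,v)=\frac{E(x/v;p)-E(x/u;p)}{(p;p)_\infty^2}.
\]
From $E(px;p)=E(x;p)-1$ and $E(1/x;p)=1-E(x;p)$ we see that $Z$ is invariant under $x\mapsto px$ and under $x\mapsto uv/x$. Modulo $p^\ZZ$ it has just two simple poles, at $u$ and $v$, and $Z\sim1/\ta(x/u)$ as $x\to u$.

\begin{Lemma}\label{lemZ}
\textup{(a)} We have
\[
Z(x;u,v)-Z(x/t;u,v)=\frac xu\,\frac{\ta(1/t,\,u/v,\,x^2/tuv)}{\ta(x/u,\,x/v,\,x/tu,\,x/tv)}.
\]
\textup{(b)} Let $R(px)=R(x)$, and suppose that $R$ has at most simple poles, at the distinct points $u_0,\dots,u_n$ modulo $p^\ZZ$. Then $R$ is a linear combination of $1$ and the $Z(x;u_j,u_0)$. If instead the poles are at the distinct points $u_1^{\pm1},\dots,u_n^{\pm1}$ and $R(1/x)=R(x)$, then $R$ is a linear combination of $1$ and the $Z(x;u_j,1/u_j)$.
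\end{Lemma}

\begin{proof}
(a) We may take the parameters generic. Both sides are invariant under $x\mapsto px$ and have the same four simple poles. The right side vanishes exactly when $x^2\in tuvp^\ZZ$. The left side vanishes there too, by the symmetry $x\mapsto uv/x$. So the quotient is constant, and $x\to u$ shows that it is $1$.

(b) Subtract multiples of the given functions to remove the poles at $u_1,\dots,u_n$. In the first case at most one simple pole is left. In the second case none is left, by symmetry. The remainder is therefore constant.
\end{proof}

\subsection{Integrals and series on root systems}

We treat two types in parallel. To $y\in(\mathbb C^*)^n$ we attach a list $U(y)$, whose entries have product $1$, and a weight $\delta(y)$:
\begin{align*}
\text{type $A$:}\quad&U(y)=(y_0,\dots,y_n),\quad y_0=\frac1{y_1\cdots y_n},&
\delta(y)&=\prod_{0\le i<j\le n}\frac1{\Ga(y_i/y_j,y_j/y_i)},\\
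\text{type $C$:}\quad&U(y)=(y_1,y_1^{-1},\dots,y_n,y_n^{-1}),&
\delta(y)&=\prod_{i<j}\frac1{\Ga(y_i^\pm y_j^\pm)}\prod_{i}\frac1{\Ga(y_i^{\pm2})}.
\end{align*}
Unless another range is shown, $i$ and $j$ run from $1$ to $n$. The Weyl group $\mathcal W$ is the symmetric group on $y_0,\dots,y_n$ in type $A$. In type $C$ it consists of the permutations and inversions of the $y_i$. Put
\[
\langle\varphi\rangle_n=\frac{(p;p)_\infty^n(q;q)_\infty^n}{|\mathcal W|}\int_{\TT^n}\varphi(y)\,\delta(y)\prod_j\frac{dy_j}{2\pi\mathrm iy_j}.
\]
The next two results are \cite[Cor.~4.2]{R1} and \cite[Th.~3.1, Cor.~3.2]{R1}.

\begin{Proposition}[(Rains) An $A_n$ elliptic beta integral]\label{rainsA}
Let $a_s,b_s$ $(1\le s\le n+2)$ have modulus less than $1$. Let $A=\prod a_s$ and $B=\prod b_s$, and assume $AB=pq$. Then, in type $A$,
\[
\Big\langle\prod_s\prod_{j=0}^n\Ga(a_s/y_j,b_sy_j)\Big\rangle_n=\prod_{s,s'}\Ga(a_sb_{s'})\prod_s\Ga(A/a_s,B/b_s).
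\]
\end{Proposition}

\begin{Proposition}[(Rains) A transformation between $C_n$ and $C_r$]\label{rainsC}
Let $\omega^2=pq$ and $a_1\cdots a_{2n+2r+4}=(pq)^{r+1}$. Assume $|a_s|<1$ and, if $r>0$, also $|a_s|>|\omega|$. Then, in type $C$,
\[
\Big\langle\prod_s\prod_{j=1}^n\Ga(a_sy_j^\pm)\Big\rangle_n
=\prod_{s<s'}\Ga(a_sa_{s'})\,\Big\langle\prod_s\prod_{j=1}^r\Ga(\omega y_j^\pm/a_s)\Big\rangle_r,
\]
where the last factor is $1$ if $r=0$.
\end{Proposition}

The third result was found independently in \cite{KN} and \cite[Th.~3.1]{Ro2}. For a list $z$ we write $\Delta(z)$ for the product of $z_j\ta(z_i/z_j)$ over all pairs $i<j$ of its indices.

\begin{Proposition}[(Kajihara--Noumi; Rosengren) A transformation of type $A$]\label{KNR}
Let $N\in\NN$, $r\ge1$ and $\zeta_1\cdots\zeta_r=z_0\cdots z_n\,a_1\cdots a_{n+r+1}$. Then
\begin{multline*}
\sum_{\substack{\mathbf h\in\NN^{n+1}\\|\mathbf h|=N}}\frac{\Delta(zq^{\mathbf h})}{\Delta(z)}
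\prod_{i=0}^n\frac{(a_1z_i,\dots,a_{n+r+1}z_i)_{h_i}}{(\zeta_1z_i,\dots,\zeta_rz_i,qz_i/z_0,\dots,qz_i/z_n)_{h_i}}\\
=\sum_{\substack{\bl\in\NN^{r}\\|\bl|=N}}\frac{\Delta(\zeta q^{\bl})}{\Delta(\zeta)}
\prod_{s=1}^r\frac{(\zeta_s/a_1,\dots,\zeta_s/a_{n+r+1})_{l_s}}{(\zeta_sz_0,\dots,\zeta_sz_n,q\zeta_s/\zeta_1,\dots,q\zeta_s/\zeta_r)_{l_s}}.
\end{multline*}
\end{Proposition}

\section{Multivariable elliptic series with determinants}\label{secmain}

\subsection{Nonterminating evaluations}\label{secnt}

Fix $t_1,\dots,t_n$ with $|p|<|t_i|<1$, and put $T=t_1\cdots t_n$. Fix $u\in\TT^n$ such that the entries of $U=U(u)$ are distinct. Let $u_j'=u_0$ in type $A$ and $u_j'=1/u_j$ in type $C$, and write $Z_j(z)=Z(z;u_j,u_j')$. Our determinant is
\[
\mathcal D(x)=\det_{1\le i,j\le n}\big[Z_j(x_i)-Z_j(x_i/t_i)\big]
=\det_{1\le i,j\le n}\left[\frac{x_i}{u_j}\,
\frac{\ta(1/t_i,\,u_j/u_j',\,x_i^2/t_iu_ju_j')}{\ta(x_i/u_j,\,x_i/u_j',\,x_i/t_iu_j,\,x_i/t_iu_j')}\right].
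\]
Define further
\[
K_i(z,y)=\prod_{w\in U(y)}\Ga(z/w,t_iw/z),\qquad K(x,y)=\prod_iK_i(x_i,y),\qquad L(x)=\frac{\mathcal D(x)}{K(x,u)}.
\]
Thus $L(x)=\det[B_{ij}(x_i)]$, where $B_{ij}(z)=(Z_j(z)-Z_j(z/t_i))/K_i(z,u)$. In the annulus $|t_i|\le|z|\le1$ the function $1/K_i(z,u)$ is holomorphic, and it vanishes at $w$ and $t_iw$ for every $w\in U$. These zeros cancel the poles of the numerator. Hence $B_{ij}$ is holomorphic on the closed annulus, and
\begin{equation}\label{diag}
B_{ij}(u_i)=B_{ij}(t_iu_i)=0\qquad(j\ne i).
\end{equation}

We also need a way to sum from $u_i$ to $t_iu_i$ in steps of $q$ when $t_i$ is not a power of $q$. Choose $\rho_i\in(|t_i|,1)$ outside $|q|^\ZZ\cup|t_i||q|^\ZZ$, and choose any constant $\gamma_i$. Put $h_i(z)=E(z/u_i;q)-E(z/t_iu_i;q)+\gamma_i$, and define a complex measure $\mu_i$ by
\begin{equation}\label{mu}
\int f\,d\mu_i=\sum_{\substack{k\ge0\\|q^k|>\rho_i}}f(u_iq^k)+\sum_{\substack{k\ge0\\|t_iq^{-k}|<\rho_i}}f(t_iu_iq^{-k})
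+\oint_{|z|=\rho_i}h_i(z)f(z)\frac{dz}{2\pi\mathrm iz}.
\end{equation}
Let $\mu=\mu_1\otimes\dots\otimes\mu_n$. We call $u_i$ and $t_iu_i$ the \emph{endpoints} of $\mu_i$. The rest of its support lies in the open annulus $|t_i|<|z|<1$. If $t_i=q^{m_i}$ and $\gamma_i=m_i$, then $h_i=0$ and
\begin{equation}\label{finite}
\int f\,d\mu_i=\sum_{k=0}^{m_i}f(u_iq^k).
\end{equation}

\begin{Theorem}[A nonterminating evaluation of type $A$]\label{intA}
Let $a_1,a_2,b_1,b_2$ have modulus less than $1$, with $a_1a_2b_1b_2T=pq$. Write $X=x_1\cdots x_n$. Then
\begin{multline*}
\int L(x)\prod_{i,j}\Ga(t_jx_i/x_j)\prod_i\frac{\Ga(a_1a_2X/x_i)}{\Ga(a_1a_2t_iX/x_i)}
\prod_{s=1}^2\Big(\Ga(a_sX,b_sT/X)\prod_i\Ga(a_st_i/x_i,b_sx_i)\Big)d\mu(x)\\
=\frac{\delta(u)}{\Ga(q)^n}\,
\frac{\prod_{j=0}^n\Ga(a_1/u_j,a_2/u_j,b_1u_j,b_2u_j)}{\Ga(a_1b_1,a_1b_2,a_2b_1,a_2b_2)}.
\end{multline*}
\end{Theorem}

\begin{proof}
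We use the inversion formula of Theorem~\ref{inv} with $\varphi(y)=\prod_{j=0}^n\Ga(a_1/y_j,a_2/y_j,b_1y_j,b_2y_j)$. For $|t_i|<|x_i|<1$, apply Proposition~\ref{rainsA} to the lists $(x_1,\dots,x_n,a_1,a_2)$ and $(t_1/x_1,\dots,t_n/x_n,b_1,b_2)$, and note that $\Ga(b_1b_2Tx_i/t_iX)=1/\Ga(a_1a_2t_iX/x_i)$. We find that $\langle K(x,\cdot)\varphi\rangle_n$ equals $\Ga(a_1b_1,a_1b_2,a_2b_1,a_2b_2)$ times the factor multiplying $L(x)$ above. The claim is now \eqref{inveq}.
\end{proof}

In type $C$ we put, for any list $\mathbf b$ of parameters,
\begin{gather*}
\Phi(x;\mathbf b)=\prod_{i,j}\Ga(t_jx_i/x_j)\prod_{i<j}\Ga(x_ix_j,t_it_j/x_ix_j)\prod_{\beta\in\mathbf b}\prod_i\Ga(\beta x_i,\beta t_i/x_i),\\
J_n(u;\mathbf b)=\frac{\Ga(q)^n}{\delta(u)}\int L(x)\,\Phi(x;\mathbf b)\,d\mu(x).
\end{gather*}
If all $|\beta|<1$, then $\Phi$ is holomorphic near the support of $\mu$. Indeed, on the support each argument of $\Ga$ either has modulus less than $1$ or equals some $u_i^{\pm1}u_j^{\pm1}\ne1$.

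\begin{Theorem}[A nonterminating evaluation of type $C$]\label{intC}
Let $b_1,\dots,b_4$ have modulus less than $1$, with $b_1b_2b_3b_4T=pq$. Then
\[
J_n(u;b_1,b_2,b_3,b_4)=\frac{\prod_{s=1}^4\prod_i\Ga(b_su_i^\pm)}{\prod_{1\le s<s'\le4}\Ga(b_sb_{s'})}.
\]
\end{Theorem}

\begin{proof}
Let $\varphi(y)=\prod_{s,i}\Ga(b_sy_i^\pm)$. Proposition~\ref{rainsC}, with $r=0$ and parameters $x_i$, $t_i/x_i$, $b_s$, gives $\langle K(x,\cdot)\varphi\rangle_n=\Phi(x;b_1,\dots,b_4)\prod_{s<s'}\Ga(b_sb_{s'})$. Apply Theorem~\ref{inv}.
\end{proof}

\subsection{Terminating summations}

Let $P(z)=\prod_{w\in U}\ta(z/w)$ and $P_i=\prod_{w\in U,\,w\ne u_i}\ta(u_i/w)$. We normalize the determinant by multiplying its $i$th row by $P(x_i)/P_i$:
\[
D(x)=\mathcal D(x)\prod_i\frac{P(x_i)}{P_i}.
\]
At $x_i=u_i$ this row is the $i$th unit vector, so $D(u)=1$. The factor common to all our series is
\begin{equation}\label{W}
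W_\bk=D(uq^\bk)\prod_i\prod_{w\in U}\frac{(qu_i/t_iw)_{k_i}}{(qu_i/w)_{k_i}}
\prod_{i<j}\Big(\frac{t_it_j}q\Big)^{k_j}\frac{(t_ju_i/u_j)_{k_i-k_j}}{(qu_i/t_iu_j)_{k_i-k_j}}.
\end{equation}
We write $W^A_\bk$ or $W^C_\bk$ to show the type. In \eqref{W} no conditions on moduli are needed, and $u_0$ may be an independent parameter. As in \cite{S}, there is a removable singularity at $t_i=q^{k_i}$, where $W_\bk$ means the limit in $t_i$.

\begin{Theorem}[Two terminating elliptic Jackson summations]\label{box}
Let $\bm\in\NN^n$ and $t_i=q^{m_i}$. If $bcdeTu_0^2=q$, then
\begin{multline}\label{boxA}
\sum_{\mathbf 0\le\bk\le\bm}W^A_\bk\,\frac{(c,d)_{|\bk|}}{(q/bTu_0,bcdu_0)_{|\bk|}}
\prod_i\frac{(bu_i,eu_i)_{k_i}\,(cdu_0/u_i)_{|\bk|-k_i}}{(qu_i/ct_iu_0,qu_i/dt_iu_0)_{k_i}\,(cdt_iu_0/u_i)_{|\bk|-k_i}}\\
=\frac{(bcu_0,bdu_0)_{|\bm|}}{(bu_0,bcdu_0)_{|\bm|}}\prod_i\frac{(u_0/u_i,cdu_0/u_i)_{m_i}}{(cu_0/u_i,du_0/u_i)_{m_i}}.
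\end{multline}
If $bcdeT=q$, then
\begin{multline}\label{boxC}
\sum_{\mathbf 0\le\bk\le\bm}W^C_\bk\prod_{i<j}\frac{(u_iu_j)_{k_i+k_j}}{(qu_iu_j/t_it_j)_{k_i+k_j}}
\prod_i\frac{(bu_i,cu_i,du_i,eu_i)_{k_i}}{(qu_i/bt_i,qu_i/ct_i,qu_i/dt_i,qu_i/et_i)_{k_i}}\\
=\frac{\prod_{i,j}(1/u_iu_j)_{m_i}}{\prod_{i<j}(1/u_iu_j)_{m_i+m_j}}\,
\frac{(bc,bd,cd)_{|\bm|}}{\prod_i(b/u_i,c/u_i,d/u_i,qu_i/et_i)_{m_i}}.
\end{multline}
\end{Theorem}

For $n=1$ both formulas are the Frenkel--Turaev summation \cite{FT}.

\begin{proof}
If $m_i=0$, then $k_i=0$ and all factors containing $u_i$ cancel, which leaves the identity in dimension $n-1$. So let all $m_i\ge1$. In \eqref{boxA} we may assume $u_0\cdots u_n=1$, after multiplying the $u_j$ by a common factor and dividing $b,e$ by it. By analytic continuation it suffices to treat $u\in\TT^n$, $|b|,|c|,|d|<1$ and small $p$.

Take $(a_1,a_2,b_1,b_2)=(cu_0,du_0,b,pe)$ in Theorem~\ref{intA} and $(b_1,\dots,b_4)=(b,c,d,pe)$ in Theorem~\ref{intC}. By \eqref{finite} the integrals are sums over $x=uq^\bk$. We divide each identity by its term $\bk=\mathbf 0$.

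\emph{The left sides.} Since $L(x)=D(x)\prod_i\big(P_i/\prod_{w\in U}\Ga(qx_i/w,t_iw/x_i)\big)$, the rules \eqref{rules} turn the $\bk$th term into the stated summand, except that $\prod_{i<j}(t_it_j/q)^{k_j}$ is replaced by $\Sigma_0\Sigma_A$ or $\Sigma_0\Sigma_C$. Here
\begin{gather*}
\Sigma_0=\frac{\prod_{i<j}\sigma_{k_i-k_j}(qu_i/t_iu_j)}{\prod_i\prod_{w\in U}\sigma_{k_i}(qu_i/t_iw)},\qquad
\Sigma_A=\sigma_{|\bk|}(q/bTu_0)\prod_i\frac{\sigma_{k_i}(qu_i/ct_iu_0,\,qu_i/dt_iu_0)}{\sigma_{k_i}(eu_i)},\\
\Sigma_C=\prod_{i<j}\sigma_{k_i+k_j}(qu_iu_j/t_it_j)\prod_i\frac{\sigma_{k_i}(qu_i/bt_i,\,qu_i/ct_i,\,qu_i/dt_i)}{\sigma_{k_i}(eu_i)}.
\end{gather*}
Write $\sigma_k(a)=q^{k^2/2}(-aq^{-1/2})^k$. The quadratic exponents cancel, because
\[
\sum_{i<j}(k_i-k_j)^2+|\bk|^2=n\sum_ik_i^2,\qquad
\sum_{i<j}\big((k_i-k_j)^2+(k_i+k_j)^2\big)=2(n-1)\sum_ik_i^2.
\]
By the balancing conditions, what remains of $\Sigma_A$ or $\Sigma_C$ is $\prod_i\lambda_i^{k_i}$, where
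\[
\lambda_i=\frac{qu_i}{t_i^2u_0}\quad\text{(type $A$)},\qquad
\lambda_i=\Big({-\frac{q^{1/2}}{t_i}}\Big)^{n+1}u_i^n\,u_1\cdots u_n\quad\text{(type $C$)}.
\]
What remains of $\Sigma_0$ is $\prod_i\big(\lambda_i^{-1}\prod_{j<i}(t_it_j/q)\big)^{k_i}$. So the summands are as stated.

\emph{The right sides.} By \eqref{diag},
\[
\frac1{L(u)}=\Ga(q)^n\prod_i\Big(\prod_{w\in U,\,w\ne u_i}\Ga(u_i/w)\prod_{w\in U}\Ga(t_iw/u_i)\Big).
\]
In type $A$ the right side therefore becomes
\[
\frac{\Ga(bu_0,peu_0)}{\Ga(bTu_0,peTu_0,bcu_0,bdu_0,pceu_0,pdeu_0)}
\prod_i\frac{\Ga(t_iu_0/u_i,cdt_iu_0/u_i,cu_0/u_i,du_0/u_i)}{\Ga(u_0/u_i,cdu_0/u_i,ct_iu_0/u_i,dt_iu_0/u_i)},
\]
and in type $C$ it becomes
\[
\frac1{\Ga(bc,bd,cd,pde,pce,pbe)}\,
\frac{\prod_{i,j}\Ga(t_i/u_iu_j)}{\prod_{i\le j}\Ga(1/u_iu_j)\prod_{i<j}\Ga(t_it_j/u_iu_j)}
\prod_i\prod_{s=1}^4\frac{\Ga(b_s/u_i)}{\Ga(b_st_i/u_i)}.
\]
Apply $\Ga(pz)=1/\Ga(q/z)$ to each factor that contains $e$, and use the balancing condition. For instance, $1/\Ga(bc,pde)=\Ga(bcT)/\Ga(bc)=(bc)_{|\bm|}$ in type $C$. This gives the stated products.
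\end{proof}

Moving the termination from the $t_i$ to $c$ gives the elliptic extension of \cite[Th.~4.1]{S}.

\begin{Corollary}[An elliptic Jackson summation over a simplex]\label{simplex}
Let $t_1,\dots,t_n$ be generic, $M\in\NN$, $c=q^{-M}$ and $bcdeTu_0^2=q$. Then the sum of the summand of \eqref{boxA} over all $\bk\in\NN^n$ with $|\bk|\le M$ equals
\[
\frac{(q/bu_0,q/bdTu_0)_M}{(q/bdu_0,q/bTu_0)_M}\prod_i\frac{(qu_i/t_iu_0,qu_i/du_0)_M}{(qu_i/u_0,qu_i/dt_iu_0)_M}.
\]
\end{Corollary}

\begin{proof}
If $t_i=q^{m_i}$ with all $m_i>M$, this is \eqref{boxA}, rewritten by means of
\[
\frac{(q^{-M}z)_m}{(z)_m}=q^{-mM}\frac{(q/z)_M}{(q^{1-m}/z)_M}.
\]
Now eliminate $e$ and expand both sides in powers of $p$. Each coefficient is a rational function of $t_1,\dots,t_n$. Corresponding coefficients agree on a product of infinite sets, so they are equal.
\end{proof}

\section{Identities with more parameters}\label{secmore}

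Combining Proposition~\ref{KNR} with the matrix inverse in Theorem~\ref{matrix} gives a summation with arbitrarily many parameters.

\begin{Theorem}[A mixed elliptic summation of type $A$]\label{mixed}
Let $M\in\NN$, $r\ge1$, $z_0=u_0q^{-M}$ and $\zeta_1\cdots\zeta_r=z_0Tb_0\cdots b_r$. Then
\begin{multline*}
\sum_{\substack{\bk\in\NN^n,\ \bl\in\NN^r\\|\bk|+|\bl|=M}}W^A_\bk
\prod_i\Big(\frac{t_i}q\Big)^{k_i}\frac{(b_0u_i,\dots,b_ru_i)_{k_i}}{(qu_i/t_iz_0)_{k_i}}
\prod_i\prod_{s=1}^r\frac{(\zeta_su_iq^{k_i}/t_i)_{l_s}}{(\zeta_su_i)_{k_i+l_s}}\\
\times\frac{\Delta(\zeta q^\bl)}{\Delta(\zeta)}\prod_{s=1}^r\frac{(\zeta_s/b_0,\dots,\zeta_s/b_r)_{l_s}}{(\zeta_sz_0,q\zeta_s/\zeta_1,\dots,q\zeta_s/\zeta_r)_{l_s}}
=\frac{(b_0z_0,\dots,b_rz_0)_M}{(q,\zeta_1z_0,\dots,\zeta_rz_0)_M}\prod_i\frac{(t_iz_0/u_i)_M}{(z_0/u_i)_M}.
\end{multline*}
\end{Theorem}

For $n=0$ this is Rosengren's elliptic form \cite{Ro1} of Milne's Jackson summation. For $r=1$ and $(b_0,b_1,\zeta_1)=(b,e,q/du_0)$ it is a rewriting of Corollary~\ref{simplex}, which thus has a second proof.

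\begin{proof}
In Theorem~\ref{matrix} take $c_i(s)=u_iq^s$, $a_i(s)=u_iq^s/t_i$ and $b=u_0\cdots u_n$. Then $f_{\bk\mathbf 0}$ is \eqref{W} without the product over $i<j$.

For $\bk\in\NN^n$ with $|\bk|\le M$, apply Proposition~\ref{KNR} with $N=M-|\bk|$, with $z_i=u_iq^{k_i}$ for $i\ge1$, and with $a=(t_1/z_1,\dots,t_n/z_n,b_0,\dots,b_r)$. Call its right side $R_\bk$. On the left put $h_i=m_i-k_i$ for $i\ge1$, so that $y=zq^{\mathbf h}=(u_0q^{-|\bm|},u_1q^{m_1},\dots,u_nq^{m_n})$. The summand is $\Psi(y;z)/H_\bk$, where $H_\bk=\Psi(z;z)$ and
\[
\Psi(y;z)=\Delta(y)\prod_{i=0}^n\frac{\Ga(t_1y_i/z_1,\dots,t_ny_i/z_n,\,b_0y_i,\dots,b_ry_i)}{\Ga(\zeta_1y_i,\dots,\zeta_ry_i,\,qy_i/z_0,\dots,qy_i/z_n)}.
\]
For fixed $\bm$, lowering $k_j$ by $1$ multiplies $\Psi(y;z)$ by $(t_j/q)^{n+1}P_\bm(z_j/t_j)/P_\bm(z_j/q)$. It multiplies $g_{\bm\bk}$ by $P_\bm(z_j/t_j)/P_\bm(z_j/q)$. Hence, with $\tau_\bk=\prod_j(t_j/q)^{(n+1)k_j}$, we have $\tau_\bk\Psi(y;z)=g_{\bm\bk}C_\bm$ for some $C_\bm$ independent of $\bk$. Thus
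\[
\tau_\bk H_\bk R_\bk=\sum_{\bm\ge\bk,\ |\bm|\le M}g_{\bm\bk}C_\bm,
\qquad\text{and by inversion}\qquad
\sum_{\bk\in\NN^n,\ |\bk|\le M}f_{\bk\mathbf 0}\,\tau_\bk\frac{H_\bk}{H_{\mathbf 0}}R_\bk=\frac{C_{\mathbf 0}}{H_{\mathbf 0}}.
\]
The quotient $C_{\mathbf 0}/H_{\mathbf 0}$ is the term $\mathbf h=(M,0,\dots,0)$ for $\bk=\mathbf 0$, and this is the right side of the theorem. Finally, apply \eqref{pair} to each pair of indices in $\{0,\dots,n\}$ to get
\[
\tau_\bk\frac{H_\bk}{H_{\mathbf 0}}=\prod_{i<j}\Big(\frac{t_it_j}q\Big)^{k_j}\frac{(t_ju_i/u_j)_{k_i-k_j}}{(qu_i/t_iu_j)_{k_i-k_j}}
\prod_i\Big(\frac{t_i}q\Big)^{k_i}\frac{(b_0u_i,\dots,b_ru_i)_{k_i}}{(qu_i/t_iz_0,\zeta_1u_i,\dots,\zeta_ru_i)_{k_i}}.
\]
Inserting this and the sum $R_\bk$ gives the left side.
\end{proof}

When the $t_i$ are equal, both sides of Proposition~\ref{rainsC} can be inverted at once. Below, $u\in\TT^n$ and $v\in\TT^r$ are as in Subsection~\ref{secnt}, all row parameters in $J_n$ and $J_r$ equal $t$, and $\omega v^\pm/t$ denotes the list of the $2r$ numbers $\omega v_l^{\pm1}/t$.

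\begin{Theorem}[A transformation of type $C$]\label{trans}
Let $\omega^2=pq$ and $\max(|p|,|\omega|)<|t|<1$. Let $\mathbf b=(b_1,\dots,b_4)$ satisfy $|\omega|<|b_s|<1$ and $b_1b_2b_3b_4t^{n-r}=pq$. Then
\[
\frac{J_n(u;\mathbf b,\,\omega v^\pm/t)}{\prod_{s=1}^4\prod_{i=1}^n\Ga(b_su_i^\pm)}
=\frac1{\prod_{s<s'}\Ga(b_sb_{s'})}\cdot
\frac{J_r(v;\omega/\mathbf b,\,\omega u^\pm/t)}{\prod_{s=1}^4\prod_{l=1}^r\Ga(\omega v_l^\pm/b_s)}.
\]
\end{Theorem}

\begin{proof}
Let $|t|<|x_i|,|z_l|<1$, and apply Proposition~\ref{rainsC} with the parameters $x_i$, $t/x_i$, $\omega/z_l$, $\omega z_l/t$, $b_s$. The factors of $\prod\Ga(a_sa_{s'})$ that involve both $x_i$ and $z_l$ are $\Ga(\omega x_i/z_l,\omega z_l/x_i,\omega x_iz_l/t,\omega t/x_iz_l)=1$. Applying the reflection formula to the other factors containing $z$, we get
\[
\Phi(z;\omega/\mathbf b)\,\langle K(x,\cdot)\varphi_{z,\mathbf b}\rangle_n
=\prod_{s<s'}\Ga(b_sb_{s'})\;\Phi(x;\mathbf b)\,\langle K(z,\cdot)\varphi_{x,\omega/\mathbf b}\rangle_r,
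\]
where $\varphi_{z,\mathbf b}(y)=\prod_j\big(\prod_s\Ga(b_sy_j^\pm)\prod_l\Ga(\omega y_j^\pm/z_l,\omega z_ly_j^\pm/t)\big)$, with $j$ and $l$ running over the indices of $y$ and $z$.

Write $L_u,\mu_u$ and $L_v,\mu_v$ for the kernels and measures attached to $u$ and $v$. By Theorem~\ref{inv}, both sides extend holomorphically to each point of the support of $\mu_u\otimes\mu_v$. Integrate them against $L_u(x)L_v(z)\,d\mu_u(x)\,d\mu_v(z)$. On the left we integrate over $x$ first, using \eqref{inveq} and
\[
\Phi(z;\omega/\mathbf b)\,\varphi_{z,\mathbf b}(u)=\Phi(z;\omega/\mathbf b,\omega u^\pm/t)\prod_{s,i}\Ga(b_su_i^\pm).
\]
On the right we integrate over $z$ first in the same way. Cancelling $\delta(u)\delta(v)/\Ga(q)^{n+r}$ gives the result.
\end{proof}

For $r=0$ this is the case $t_i=t$ of Theorem~\ref{intC}. For $t=q^m$ both sides are finite sums with determinants, over boxes of dimensions $n$ and $r$. For $n=r=1$ they are ${}_{12}V_{11}$ series, the elliptic analogue of ${}_{10}\phi_9$, but with one relation among the parameters beyond balancing. Theorem~\ref{trans} is close in spirit to the kernel identities of \cite{R2} and to the duality transformations of \cite{KMN}. For unequal row parameters the factors involving both $x_i$ and $z_l$ do not cancel, and our proof does not apply.

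\section{Specialization to basic hypergeometric series}\label{secbasic}

In this section $p=0$, so that $Z_j(z)=1/(1-z/u_j)-1/(1-z/u_j')$. Put
\begin{align*}
\xi(z)&=z,& Q(z)&=P(z)&&\text{(type $A$)},\\
\xi(z)&=z+1/z,& Q(z)&=z^{-n}P(z)=\prod_j\big(\xi(z)-\xi(u_j)\big)&&\text{(type $C$)}.
\end{align*}
By partial fractions, each function $\xi^{n+1-j}/Q$ with $1\le j\le n$ is a linear combination of $1,Z_1,\dots,Z_n$. Constants drop out of the differences in $\mathcal D$. Hence
\[
\Lambda(x)=\det_{1\le i,j\le n}\left[\xi(x_i)^{n+1-j}-\xi(x_i/t_i)^{n+1-j}\frac{Q(x_i)}{Q(x_i/t_i)}\right]
\]
is a constant multiple of $\mathcal D(x)\prod_iQ(x_i)$. We have $\Lambda(u)=\prod_i\xi(u_i)\prod_{i<j}(\xi(u_i)-\xi(u_j))$ and $D(u)=1$. It follows that
\begin{equation}\label{compare}
\frac{\Lambda(uq^\bk)}{\Lambda(u)}=D(uq^\bk)\quad\text{(type $A$)},\qquad
\frac{\Lambda(uq^\bk)}{\Lambda(u)}=q^{-n|\bk|}D(uq^\bk)\quad\text{(type $C$)}.
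\end{equation}

In type $A$, with $t_0=1/u_0$, the determinant in \cite[Th.~4.1]{S} divided by $\prod_{i<j}(u_i-u_j)$ is $q^{-|\bk|}\Lambda(uq^\bk)/\Lambda(u)$. So that theorem is exactly the case $p=0$ of Corollary~\ref{simplex}.

We turn to \cite[Conj.~4.5]{S}. The first entry in its determinant is printed with $q^{-k_i-m_i}/au_i$. This must read $q^{-k_i-|\bm|}/au_i$, which is what the substitutions in the derivation there produce. (For $n=2$, $b=1/u_1$ and $c=1/u_2$, only the term $\bk=\mathbf 0$ survives and the right side is $1$. With the printed exponent that term is in general not $1$.) The parameter $a$ of the conjecture can be scaled to $q^{-|\bm|}$ by $u_i\mapsto\lambda u_i$, $a\mapsto a/\lambda^2$, $(b,c,d)\mapsto(b,c,d)/\lambda$. The conjecture then reads as follows.

\begin{Corollary}[Schlosser's conjectured ${}_8\phi_7$ summation]\label{conj}
Let $p=0$, $\bm\in\NN^n$, $t_i=q^{m_i}$ and $bcdeT=q$. Then, with $\Lambda$ of type $C$,
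\begin{multline*}
\sum_{\mathbf 0\le\bk\le\bm}q^{|\bk|}\frac{\Lambda(uq^\bk)}{\Lambda(u)}
\prod_{i,j}\frac{(qu_i/t_iu_j,qu_iu_j/t_i)_{k_i}(t_ju_i/u_j)_{k_i-k_j}}{(qu_i/u_j,qu_iu_j)_{k_i}(qu_i/u_j)_{k_i-k_j}}
\prod_{i<j}\frac{u_iq^{k_i}-u_jq^{k_j}}{u_i-u_j}\\
\times\prod_{i<j}\frac{(u_iu_j)_{k_i+k_j}}{(qu_iu_j/t_it_j)_{k_i+k_j}}
\prod_i\frac{t_i^{(n-1)k_i}\,(bu_i,cu_i,du_i,eu_i)_{k_i}}{(qu_i/bt_i,qu_i/ct_i,qu_i/dt_i,qu_i/et_i)_{k_i}}\\
=\frac{\prod_{i,j}(qu_iu_j/t_i)_{m_i}}{\prod_{i<j}(qu_iu_j/t_it_j)_{m_i+m_j}}\,
\frac{(q/bcT,q/bdT,q/cdT)_{|\bm|}}{\prod_i(qu_i/bt_i,qu_i/ct_i,qu_i/dt_i,e/u_i)_{m_i}}.
\end{multline*}
\end{Corollary}

\begin{proof}
Write $\prod_it_i^{(n-1)k_i}=\prod_{i<j}t_i^{k_i}t_j^{k_j}$. For $i<j$, collect the factor $t_i^{k_i}t_j^{k_j}$, the Vandermonde quotient and the four factorials with index $\pm(k_i-k_j)$. By \eqref{pair} their product is
\[
q^{k_i+k_j}\Big(\frac{t_it_j}q\Big)^{k_j}\frac{(t_ju_i/u_j)_{k_i-k_j}}{(qu_i/t_iu_j)_{k_i-k_j}}.
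\]
With \eqref{compare} this shows that the summand is that of \eqref{boxC}. On the right of \eqref{boxC}, reverse every factorial by $(a)_m=\sigma_m(a)(q^{1-m}/a)_m$. The factors $\sigma$ cancel, since in both numerator and denominator their product is
\[
(-1)^{(n+3)|\bm|}\,q^{(n+3)\sum_i\binom{m_i}2+3\sum_{i<j}m_im_j}\,(bcd)^{2|\bm|}\prod_{i,j}(u_iu_j)^{-m_i}.\qedhere
\]
\end{proof}

\appendix
\section{Two multidimensional inversion formulas}

Both proofs below reduce an orthogonality relation to a determinant of one-dimensional sums or integrals, and then exhibit a null vector by telescoping. This is the mechanism behind orthogonality in multiparameter eigenvalue problems \cite{At}. It is also related to Krattenthaler's operator method \cite{K}, on which \cite{LS} is based.

\subsection{An integral inverse}

We keep the notation and assumptions of Subsection~\ref{secnt}.

\begin{Lemma}\label{tele}
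Let $g$ be meromorphic on $\mathbb C^*$. Suppose that $g$ has no pole in $|q|\rho_i\le|z|\le\rho_i$, and no pole at $z$ or $qz$ when $z$ is a mass point of $\mu_i$. Then
\[
\int\big(g(z)-g(qz)\big)\,d\mu_i(z)=g(u_i)-g(qt_iu_i).
\]
\end{Lemma}

\begin{proof}
Let the two sums in \eqref{mu} have $N$ and $N'$ terms. They telescope to $g(u_i)-g(u_iq^N)$ and $g(t_iu_iq^{1-N'})-g(qt_iu_i)$. Since $h_i(qz)=h_i(z)$, the contour integral is the sum of the residues of $h_i(z)g(z)/z$ in $|q|\rho_i<|z|<\rho_i$. This sum is $g(u_iq^N)-g(t_iu_iq^{1-N'})$.
\end{proof}

\begin{Theorem}[Inversion of the elliptic Dixon--Anderson operator]\label{inv}
In either type, let $\varphi$ be $\mathcal W$-invariant and holomorphic near $\TT^n$. Put $F(x)=\langle K(x,\cdot)\varphi\rangle_n$ for $|t_i|<|x_i|<1$. Then $F$ extends holomorphically to a neighbourhood of each point of the support of $\mu$, jointly with any parameters on which $\varphi$ depends holomorphically, and
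\begin{equation}\label{inveq}
\int L(x)F(x)\,d\mu(x)=\frac{\delta(u)\,\varphi(u)}{\Ga(q)^n}.
\end{equation}
\end{Theorem}

\begin{proof}
In type $A$ let $\xi(z)=z$, $S=\{0,\dots,n\}$ and $\nu=1$. In type $C$ let $\xi(z)=z+1/z$, $S=\{1,\dots,n\}$ and $\nu=2$. Put $\psi=\delta\varphi$ and $\kappa=\big((p;p)_\infty(q;q)_\infty/\nu\big)^n$.

\emph{Step 1: breaking the symmetry.} For $a$ near $u$ let
\[
\chi(y;a)=\frac{\prod_{i=1}^n\prod_{j\in S\setminus\{i\}}\big(\xi(y_j)-\xi(a_i)\big)}
{\prod_{i,j\in S,\ i<j}\big(\xi(y_i)-\xi(y_j)\big)\prod_{1\le i<j\le n}\big(\xi(a_j)-\xi(a_i)\big)}.
\]
Regard the $\xi(y_j)$, $j\in S$, as independent variables. The numerator has degree less than $|S|$ in each of them, so the sum of $\chi$ over their permutations is constant. At $(y_1,\dots,y_n)=a$ the identity permutation contributes $1$ and all others contribute $0$. So the constant is $1$, and
\begin{equation}\label{Fchi}
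F(x)=\kappa\int_{\TT^n}\chi(y;a)\,\psi(y)\,K(x,y)\prod_j\frac{dy_j}{2\pi\mathrm iy_j}.
\end{equation}
The zeros of $\delta$ cancel the poles of $\chi$, so $\chi\psi$ is holomorphic near $\TT^n$.

\emph{Step 2: continuation.} Let $x$ be close to a point $x^*$ of the support of $\mu$. Choose $a_i=x_i$ if $x_i^*=u_i$, $a_i=x_i/t_i$ if $x_i^*=t_iu_i$, and $a_i=u_i$ otherwise. There is a neighbourhood of $\TT^n$, independent of $x^*$, in which $K(x,\cdot)$ has only simple poles along $\xi(y_j)=\xi(a_i)$, where $j\in S$ and $x_i^*$ is an endpoint. The numerator of $\chi$ cancels those with $j\ne i$. Each $y_i$ in \eqref{Fchi} thus has poles at most at $\xi(y_i)=\xi(a_i)$, whatever the other variables are.

Fix $\varrho<1$ close to $1$ and move every contour to $|y_i|=\varrho$. If $x_i^*=u_i$, then $|a_i|<1$ and we cross the pole $a_i$. If $x_i^*=t_iu_i$, then $|a_i|>1$. In that case we cross nothing in type $A$, and in type $C$ we cross $1/a_i$. The residue at $1/a_i$ is minus that at $a_i$, because $\chi\psi K$ is invariant under $y_i\mapsto1/y_i$. The resulting expression is holomorphic for $x$ near $x^*$, which proves the first assertion.

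Put $\varepsilon_i(u_i)=1$, $\varepsilon_i(t_iu_i)=1-\nu$, and $\varepsilon_i=0$ elsewhere. On the support of $\mu$ we have obtained $F=\sum_{I\subseteq\{1,\dots,n\}}F_I$, where
\[
F_I(x)=\kappa\prod_{i\in I}\varepsilon_i(x_i)\oint_{|y_j|=\varrho\ (j\notin I)}\ \Res_{y_i=u_i\ (i\in I)}
\frac{\chi(y;u)\,\psi(y)\,K(x,y)}{y_1\cdots y_n}\prod_{j\notin I}\frac{dy_j}{2\pi\mathrm i}.
\]

\emph{Step 3: proper subsets contribute zero.} Let $I\ne\{1,\dots,n\}$. Fix endpoints $x_i$ for $i\in I$. Fix $y$ with $y_i=u_i$ for $i\in I$ and $|y_j|=\varrho$ for $j\notin I$. In type $A$ we then have $|y_0|>1$. So in both types $u_j\notin U(y)$ for $j\notin I$, and the factors $K_j(x_j,y)$ with $j\notin I$ are regular at $y$. By \eqref{diag}, the integrand of $\int LF_I\,d\mu$ depends on the remaining $x_j$ only through $\det_{i,j\notin I}[B_{ij}(x_i)K_i(x_i,y)]$. Integrating row by row, we see that it suffices to prove
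\begin{equation}\label{sing}
\det_{i,j\notin I}\left[\int B_{ij}(z)K_i(z,y)\,d\mu_i(z)\right]=0.
\end{equation}

The function $R(z)=\prod_{w\in U(y)}\ta(z/w)\big/\prod_{w\in U}\ta(z/w)$ is invariant under $z\mapsto pz$, and in type $C$ also under $z\mapsto1/z$. For $1\le j\le n$ it has a pole at $u_j$ exactly when $j\notin I$. By Lemma~\ref{lemZ}(b), $R=\text{const}+\sum_{j\notin I}r_jZ_j$ with all $r_j\ne0$. For $i\notin I$ it follows that
\[
-\sum_{j\notin I}r_jB_{ij}(z)K_i(z,y)=\big(R(z/t_i)-R(z)\big)\frac{K_i(z,y)}{K_i(z,u)}=g(z)-g(qz),
\]
where
\[
g(z)=\frac{\prod_{w\in U(y)}\Ga(z/w,qt_iw/z)}{\prod_{w\in U}\Ga(z/w,qt_iw/z)}.
\]
Consider the annulus $|qt_i|\le|z|\le1$. The denominator of $g$ has no zeros there, since $|p|<|t_i|$. For $\varrho$ close to $1$, the only possible poles of the numerator there are $w$ and $qt_iw$ with $w\in U(y)$. These lie close to the boundary circles and differ from $u_i$ and $qt_iu_i$. So Lemma~\ref{tele} applies. Moreover $g(u_i)=g(qt_iu_i)=0$, because the denominator has poles at these points. Hence $(r_j)$ is a null vector of the matrix in \eqref{sing}.

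\emph{Step 4: the full set.} Let $I=\{1,\dots,n\}$. Every $x_i$ is now an endpoint, so $L(x)K(x,y)=\prod_iB_{ii}(x_i)K_i(x_i,y)$. Up to factors that are holomorphic and equal to $1$ at $y=u$, the $i$th factor is $1/\ta(u_i/y_i)$ if $x_i=u_i$, and $1/\ta(y_i/u_i)$ if $x_i=t_iu_i$. After division by $y_i$, their residues at $y_i=u_i$ are $(p;p)_\infty^{-2}$ and $-(p;p)_\infty^{-2}$. The two endpoints, weighted by $\varepsilon_i$, thus contribute $\nu/(p;p)_\infty^2$. Since $\chi(u;u)=1$,
\[
\int LF\,d\mu=\kappa\,\frac{\nu^n}{(p;p)_\infty^{2n}}\,\psi(u)=\frac{\psi(u)}{\Ga(q)^n}.\qedhere
\]
\end{proof}

\subsection{A matrix inverse}

Let $b$ and the sequences $a_i(s)$, $c_i(s)$ $(s\in\ZZ,\ 1\le i\le n)$ be generic. For $\bk\in\ZZ^n$ put $u_j=c_j(k_j)$ and $u_0=b/u_1\cdots u_n$, and define
\begin{gather*}
P_\bk(z)=\prod_{j=0}^n\ta(z/u_j),\qquad P_{\bk,i}=\prod_{0\le j\le n,\ j\ne i}\ta(u_i/u_j),\\
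d^{\,\bk}_{ij}(s)=\frac{P_\bk(c_i(s))}{P_{\bk,i}}\big(Z(c_i(s);u_j,u_0)-Z(a_i(s);u_j,u_0)\big).
\end{gather*}
For $s=k_i$ the last expression means its limit, which is $1$ if $j=i$ and $0$ otherwise.

\begin{Theorem}[An elliptic Lassalle--Schlosser inverse]\label{matrix}
The lower-triangular matrices with entries
\begin{gather*}
f_{\bm\bk}=\det_{1\le i,j\le n}\big[d^{\,\bk}_{ij}(m_i)\big]\prod_i\prod_{s=k_i+1}^{m_i}\frac{P_\bk(a_i(s))}{P_\bk(c_i(s))}\quad(\bm\ge\bk),\\
g_{\bl\bm}=\prod_i\prod_{s=m_i+1}^{l_i}\frac{P_\bl(a_i(s))}{P_\bl(c_i(s-1))}\quad(\bl\ge\bm)
\end{gather*}
are mutually inverse.
\end{Theorem}

For $p=0$ the change of basis in Section~\ref{secbasic} turns this into \cite[Th.~2.6]{LS}.

\begin{proof}
The diagonal entries are $1$. Let $\bl\ge\bk$ with $\bl\ne\bk$. By multilinearity,
\[
\sum_{\bk\le\bm\le\bl}g_{\bl\bm}f_{\bm\bk}=\det_{1\le i,j\le n}\Big[\sum_{m=k_i}^{l_i}w_i(m)\,d^{\,\bk}_{ij}(m)\Big],
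\]
where
\[
w_i(m)=\prod_{s=k_i+1}^{m}\frac{P_\bk(a_i(s))}{P_\bk(c_i(s))}\prod_{s=m+1}^{l_i}\frac{P_\bl(a_i(s))}{P_\bl(c_i(s-1))}.
\]
The quotient $P_\bl/P_\bk$ is nonconstant and invariant under $z\mapsto pz$. By Lemma~\ref{lemZ}(b) it equals $\text{const}+\sum_jr_jZ(z;u_j,u_0)$. Here $r_j=P_\bl(u_j)/P_{\bk,j}$, and not all $r_j$ vanish. Put $G_i(m)=w_i(m)P_\bl(c_i(m))$ for $k_i\le m\le l_i$, and $G_i(k_i-1)=0$. Then
\[
P_{\bk,i}\,w_i(m)\sum_jr_j\,d^{\,\bk}_{ij}(m)=G_i(m)-G_i(m-1)\qquad(k_i\le m\le l_i).
\]
The sum over $m$ is $G_i(l_i)=0$. So $(r_j)$ is a null vector and the determinant vanishes. A one-sided inverse of a lower-triangular matrix with unit diagonal is two-sided.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{At} Atkinson F.V., Multiparameter eigenvalue problems, Vol.~I, Academic Press, New York, 1972.

\bibitem{F} Filali G., Elliptic dynamical reflection algebra and partition function of SOS model with reflecting end, \emph{J. Geom. Phys.} \textbf{61} (2011), 1789--1796.

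\bibitem{FT} Frenkel I.B., Turaev V.G., Elliptic solutions of the Yang--Baxter equation and modular hypergeometric functions, in The Arnold--Gelfand Mathematical Seminars, Birkh\"auser, Boston, 1997, 171--204.

\bibitem{GR} Gasper G., Rahman M., Basic hypergeometric series, 2nd ed., Cambridge University Press, 2004.

\bibitem{KN} Kajihara Y., Noumi M., Multiple elliptic hypergeometric series. An approach from the Cauchy determinant, \emph{Indag. Math.} \textbf{14} (2003), 395--421.

\bibitem{KMN} Komori Y., Masuda Y., Noumi M., Duality transformation formulas for multiple elliptic hypergeometric series of type $BC$, \emph{Constr. Approx.} \textbf{44} (2016), 483--516, arXiv:1410.6921.

\bibitem{K} Krattenthaler C., A new matrix inverse, \emph{Proc. Amer. Math. Soc.} \textbf{124} (1996), 47--59.

\bibitem{LS} Lassalle M., Schlosser M.J., Inversion of the Pieri formula for Macdonald polynomials, \emph{Adv. Math.} \textbf{202} (2006), 289--325.

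\bibitem{R1} Rains E.M., Transformations of elliptic hypergeometric integrals, \emph{Ann. of Math.} \textbf{171} (2010), 169--243, arXiv:math/0309252.

\bibitem{R2} Rains E.M., Multivariate quadratic transformations and the interpolation kernel, \emph{SIGMA} \textbf{14} (2018), 019, arXiv:1408.0305.

\bibitem{Ro1} Rosengren H., Elliptic hypergeometric series on root systems, \emph{Adv. Math.} \textbf{181} (2004), 417--447.

\bibitem{Ro2} Rosengren H., New transformations for elliptic hypergeometric series on the root system $A_n$, \emph{Ramanujan J.} \textbf{12} (2006), 155--166, arXiv:math/0305379.

\bibitem{RS} Rosengren H., Schlosser M.J., Multidimensional matrix inversions and elliptic hypergeometric series on root systems, \emph{SIGMA} \textbf{16} (2020), 088, arXiv:2005.02203.

\bibitem{S} Schlosser M.J., Macdonald polynomials and multivariable basic hypergeometric series, \emph{SIGMA} \textbf{3} (2007), 056, arXiv:math/0611639.

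\bibitem{S2} Schlosser M.J., Hypergeometric and basic hypergeometric series and integrals associated with root systems, in Encyclopedia of Special Functions: The Askey--Bateman Project, Vol.~2, Cambridge University Press, 2020, arXiv:1705.09221 (section numbers refer to the arXiv version).

\bibitem{S3} Schlosser M.J., New multivariate extensions of Ramanujan's ${}_1\psi_1$ summation, arXiv:2612.43739.

\bibitem{SW} Spiridonov V.P., Warnaar S.O., Inversions of integral operators and elliptic beta integrals on root systems, \emph{Adv. Math.} \textbf{207} (2006), 91--132, arXiv:math/0411044.

\end{thebibliography}
\end{document}
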